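\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

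\title[Frobenius liftable complete intersections]
{Frobenius liftable complete intersections via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, elementary proof of the theorem of Kawakami and
Takamatsu that a normal isolated complete intersection singularity of
dimension at least three is Frobenius liftable exactly when it is regular
or a three-dimensional ordinary double point. The argument is the same in
every positive characteristic. One application of Cramer's rule both
reduces the problem to a quadric and, through a comparison of degrees,
shows that the quadric has four variables.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$.
One calls a complete local $k$-algebra \emph{$F$-liftable} when some flat
lifting of it to the length-two Witt vectors $W_2(k)$ carries a lifting
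of Frobenius (Definition~\ref{def:liftable}).

Few singularities have this property. The differential of a lifted
Frobenius, divided by $p$, splits the Cartier operator \cite{DI87},
and this leads to strong vanishing theorems \cite{BTLM}.
Zdanowicz \cite{Zda18} showed that for odd $p$ even ordinary double
points fail to be $F$-liftable from dimension four onwards.
Surfaces are treated in \cite{KTa,KTb}, and reductions of singularities
from characteristic zero in \cite{KW}.

The purpose of this note is to give a simpler proof of the following
theorem of Kawakami and Takamatsu.

\begin{theo}[{\cite[Theorem A]{KT}}]\label{thm:main}
Let $(R,\m)$ be a complete local $k$-algebra with residue field $k$.
Assume that $R$ is a normal complete intersection of dimension $d\geq3$
with regular punctured spectrum. The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $R$ is $F$-liftable;
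\item $R$ is regular, or $d=3$ and $R\cong k[[x,y,z,t]]/(xy-zt)$.
\end{enumerate}
\end{theo}

The proof in \cite{KT} has two independent halves. The first reduces to
a nondegenerate quadric. It uses the Cartier isomorphism on the regular
locus, the splitting theorem of \cite{BTLM}, the reflexivity of
$\Omega^1_R$, and local duality. The second excludes quadrics in five or
more variables. It uses the liftability criterion of \cite{Zda18} and
evaluates the obstruction on normal forms, by a multinomial calculation
for odd $p$ and by a different calculation for $p=2$.
None of these ingredients is needed here. We use only the Jacobian
criterion, the cohomological description of depth, and calculus with
power series.

Here is the idea. Let $J$ be the Jacobian matrix of $c$ equations in $n$
variables that present $R$ minimally. Differentiating the lifted
Frobenius gives a matrix identity $J^{[p]}M=BJ$. We read this identity as
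a complex $R^n\to R^{n+c}\to R^c$ and let $s$ be its determinant. Then
\[
 sR^c\subseteq\im J^{[p]}+\im B
 \qquad\text{and}\qquad \tau(s)=1,
\]
where $\tau$ is an explicit $p^{-1}$-linear map; the inclusion comes from
Cramer's rule. These two facts settle both halves of the problem. They
show that the annihilator of $\Coker J$ is radical, which leads to a
quadric $q$. For a quadric, $B$ is a single element $b$, and they show
that $bq^{p-1}$ is nonzero modulo $(x_1^p,\dots,x_n^p)$. This class has
degree $4(p-1)$ and lies in the socle, which has degree $n(p-1)$.
Hence $n=4$.

The plan of passing through $\Coker J$ to a quadric is due to Kawakami
and Takamatsu. We keep two short steps of their proof, the count of
generators in Proposition~\ref{prop:codim} and the classical formal Morse
lemma, and we include the proofs. Working modulo $(x_1^p,\dots,x_n^p)$
and multiplying by $q^{p-1}$ are devices from \cite{Zda18,KT}. Other
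sources are credited where they are used. We do not discuss the separate
result \cite[Theorem C]{KT} on the hypersurfaces $xy=g(z,t)$.

\subsection*{Notation and conventions}
Rings are Noetherian, and complete local $k$-algebras have residue
field $k$. We put $S=k[[x_1,\dots,x_n]]$, with maximal ideal $\n$ and
partial derivatives $\partial_j=\partial/\partial x_j$.
Differential forms occur only over power series rings, where they form
the exterior algebra on $\dd x_1,\dots,\dd x_n$; we abbreviate
$\dd x=\dd x_1\wedge\dots\wedge\dd x_n$.
Matrices act on column vectors, and $J^{[p]}$ is obtained from $J$ by
raising each entry to the $p$-th power. An element of $S$ and its image
in a quotient of $S$ have the same name.

\section{Differentials and the Frobenius trace}\label{sec:diff}

\begin{defn}\label{def:liftable}
A \emph{Frobenius lifting} of a complete local $k$-algebra $R$ consists of
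a complete local ring $\widetilde R$, flat over $W_2(k)$ with
$\widetilde R/p\widetilde R\cong R$, and a continuous endomorphism
$\widetilde F$ of $\widetilde R$ that induces $a\mapsto a^p$ on $R$ and
the Witt vector Frobenius $\sigma$ on $W_2(k)$. If one exists, $R$ is
\emph{$F$-liftable}.
\end{defn}

In this section $R=S/I$, where $I=(f_1,\dots,f_c)\subseteq\n$ and
$1\leq c\leq n$. We set $d=n-c$ and write $J=(\partial_jf_i)$ for the
$c\times n$ Jacobian matrix.

\subsection{Differentiating a Frobenius lifting}

The forms $\zeta_j$ below are the divided differentials of \cite{DI87}.

\begin{lem}\label{lem:identity}
If $R$ is $F$-liftable, then there are $a_j,b_{il}\in S$ such that the
closed forms $\zeta_j=x_j^{p-1}\dd x_j+\dd a_j$ satisfy
\begin{equation}\label{eq:forms}
 \sum_{j=1}^n(\partial_jf_i)^p\,\zeta_j
 =f_i^{p-1}\dd f_i+\dd\Bigl(\sum_{l=1}^c b_{il}f_l\Bigr)
 \qquad(1\leq i\leq c).
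\end{equation}
In particular, if $B=(b_{il})$ and $M$ is the $n\times n$ matrix whose
$j$-th row lists the coefficients of $\zeta_j$, then
\begin{equation}\label{eq:matrix}
 J^{[p]}M=BJ\quad\text{over }R.
\end{equation}
\end{lem}

\begin{proof}
Lifting the $x_j$ to $\widetilde R$ gives a surjection
$\pi\colon\widetilde S=W_2(k)[[x_1,\dots,x_n]]\to\widetilde R$.
Choose $\widetilde a_j\in\widetilde S$ with
$\widetilde F(\pi(x_j))=\pi(x_j^p+p\widetilde a_j)$. Let $\Phi$ be the
continuous endomorphism of $\widetilde S$ that extends $\sigma$ and sends
$x_j$ to $x_j^p+p\widetilde a_j$, so that $\pi\Phi=\widetilde F\pi$.
Lift $f_i$ to $\widetilde f_i\in\ker\pi$ and write
\[
 \Phi(\widetilde f_i)=\widetilde f_i^{\,p}+p\widetilde g_i.
\]
Then $p\,\pi(\widetilde g_i)=0$, so $\pi(\widetilde g_i)\in p\widetilde R$
by flatness. Thus $\widetilde g_i$ reduces modulo $p$ to an element
$\sum_lb_{il}f_l$ of $I$. By the chain rule, the differential of the
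displayed equation is
\[
 p\sum_j\Phi(\partial_j\widetilde f_i)
   \bigl(x_j^{p-1}\dd x_j+\dd\widetilde a_j\bigr)
 =p\bigl(\widetilde f_i^{\,p-1}\dd\widetilde f_i+\dd\widetilde g_i\bigr).
\]
Since multiplication by $p$ identifies $S$ with $p\widetilde S$, this is
\eqref{eq:forms}. Reducing the coefficients of \eqref{eq:forms} modulo
$I$ gives \eqref{eq:matrix}.
\end{proof}

\subsection{The trace}

Each $u\in S$ is uniquely a sum $\sum_\nu u_\nu^px^\nu$, with $u_\nu\in S$
and $\nu\in\{0,\dots,p-1\}^n$. Put $\Tr(u)=u_{(p-1,\dots,p-1)}$.
This map is additive, and
\[
 \Tr(a^pu)=a\Tr(u),\qquad \Tr(\partial_ju)=0\qquad(a,u\in S).
\]
Since $(f_1\cdots f_c)^{p-1}I\subseteq(f_1^p,\dots,f_c^p)$, Fedder's
formula \cite{Fed83}
\[
 \tau(u)=\Tr\bigl((f_1\cdots f_c)^{p-1}u\bigr)
\]
defines an additive map $\tau\colon R\to R$ with $\tau(a^pu)=a\tau(u)$.

The next lemma is a coordinate version of the fact that the determinant
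of the divided differential is a Frobenius splitting; see
\cite{MS87,BTLM} and \cite[Section 1.1]{AWZ}.

\begin{lem}\label{lem:trace}
In the situation of Lemma~\ref{lem:identity}, let $\Delta$ be the minor
formed by the last $c$ columns of $J$, and define $D\in S$ by
\[
 \zeta_1\wedge\dots\wedge\zeta_d\wedge\dd f_1\wedge\dots\wedge\dd f_c
 =D\,\dd x.
\]
Then $\tau(D)=\Delta$.
\end{lem}

\begin{proof}
Adding an exact form to one factor in a product of closed forms changes
the product by an exact form. By \eqref{eq:forms}, we therefore have,
modulo exact forms,
\begin{align*}
 (f_1\cdots f_c)^{p-1}D\,\dd x
 &=\zeta_1\wedge\dots\wedge\zeta_d\wedge
   f_1^{p-1}\dd f_1\wedge\dots\wedge f_c^{p-1}\dd f_c\\
 &\equiv\Delta^p\,\zeta_1\wedge\dots\wedge\zeta_n\\
 &\equiv\Delta^p(x_1\cdots x_n)^{p-1}\dd x.
\end{align*}
The coefficient of an exact $n$-form is a sum of partial derivatives,
so it is killed by $\Tr$. Applying $\Tr$ to the coefficients proves the
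lemma.
\end{proof}

\section{A determinant lemma}\label{sec:det}

The ratio $s$ in the following lemma is, up to sign, Cayley's determinant
of a complex \cite[Appendix A]{GKZ}, and its integrality is classical
(cf.\ \cite{BE74}). What matters for us is that it kills the cokernel.
To see this we place the cokernel in the cohomology of the punctured
spectrum, as Schlessinger did for first-order deformations \cite{Sch71}.

\begin{lem}\label{lem:cramer}
Let $(R,\m)$ be a local domain of depth at least three, and let
\[
 R^n\xrightarrow{\ \alpha\ }R^{n+c}\xrightarrow{\ \beta\ }R^c
\]
be a complex such that $\Coker\beta$ has finite length.
Let $\beta_0$ consist of $c$ columns of $\beta$, with $\det\beta_0\neq0$,
and let $\alpha_0$ be obtained from $\alpha$ by deleting the
corresponding $c$ rows. Then $s=\det\alpha_0/\det\beta_0$ belongs to $R$
and annihilates $\Coker\beta$.
\end{lem}

\begin{proof}
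We may assume that $\beta_0$ consists of the last $c$ columns.
Let $U=\Spec R\setminus\{\m\}$. As $H^i_\m(R)=0$ for $i\leq2$, we have
$H^0(U,\sO_U)=R$ and $H^1(U,\sO_U)=0$.
The map $\beta$ is surjective on $U$, so there is an exact sequence
\[
 0\longrightarrow\sE\longrightarrow\sO_U^{n+c}
 \xrightarrow{\ \beta\ }\sO_U^c\longrightarrow0
\]
with $\sE$ locally free of rank $n$. It gives an inclusion
$\Coker\beta\subseteq H^1(U,\sE)$. It also identifies $\bigwedge^n\sE$
with $\sO_U$, by
\[
 v_1\wedge\dots\wedge v_n\longmapsto\det(v_1,\dots,v_n,W),
\]
where $W$ is any local right inverse of $\beta$.

The columns $\alpha_1,\dots,\alpha_n$ of $\alpha$ are global sections of
$\sE$, so $\alpha_1\wedge\dots\wedge\alpha_n$ is an element of
$H^0(U,\sO_U)=R$. Computing at the generic point, we find
\[
 \alpha_1\wedge\dots\wedge\alpha_n
 =\det\begin{pmatrix}\alpha_0&0\\ \ast&\beta_0^{-1}\end{pmatrix}=s.
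\]
For a local section $v$ of $\sE$, Cramer's rule says that
\[
 sv=\sum_{j=1}^n
 (\alpha_1\wedge\dots\wedge\alpha_{j-1}\wedge v\wedge
  \alpha_{j+1}\wedge\dots\wedge\alpha_n)\,\alpha_j.
\]
Thus multiplication by $s$ on $\sE$ factors through $\sO_U^n$. Since
$H^1(U,\sO_U^n)=0$, the element $s$ kills $H^1(U,\sE)$, and hence
$\Coker\beta$.
\end{proof}

\section{Isolated complete intersections}\label{sec:ici}

\begin{notation}\label{not:setup}
Until Subsection~\ref{sub:proof}, let $R$ satisfy the hypotheses of
Theorem~\ref{thm:main}, and suppose that it is $F$-liftable and not
regular. Take any presentation $R=S/(f_1,\dots,f_c)$ by a regular
sequence in $\n^2$. Then $c\geq1$ and $n=d+c$. We use the notation of
Section~\ref{sec:diff} for this presentation, and regard $J$, $M$ and $B$
as matrices over $R$.
\end{notation}

The ring $R$ is a domain of depth $d\geq3$. Since $k$ is perfect, the
Jacobian criterion for power series rings \cite{Nag57} says that $J$ has
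rank $c$ modulo every prime at which $R$ is regular. The same is then
true of $J^{[p]}$. Hence $\Coker J$ and $\Coker J^{[p]}$ have finite
length, and after renumbering the variables we may assume that
$\Delta\neq0$ in $R$.

\subsection{The Jacobian matrix and the embedding codimension}

\begin{prop}\label{prop:key}
There is an element $s\in R$ such that
\[
 sR^c\subseteq\im J^{[p]}+\im B\qquad\text{and}\qquad\tau(s)=1.
\]
\end{prop}

\begin{proof}
By \eqref{eq:matrix}, the matrices
\[
 \alpha=\begin{pmatrix}M\\ J\end{pmatrix},\qquad
 \beta=\begin{pmatrix}J^{[p]}&-B\end{pmatrix}
\]
form a complex, and $\Coker\beta$ is a quotient of $\Coker J^{[p]}$.
Apply Lemma~\ref{lem:cramer} to the columns $d+1,\dots,n$ of $\beta$.
Here $\det\beta_0=\Delta^p$ and $\det\alpha_0=D$, so $s=D/\Delta^p$ lies
in $R$ and satisfies the inclusion. By Lemma~\ref{lem:trace},
$\Delta\tau(s)=\tau(\Delta^ps)=\tau(D)=\Delta$. Hence $\tau(s)=1$.
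\end{proof}

\begin{prop}[{cf.\ \cite[Proposition 4.1]{KT}}]\label{prop:codim}
We have $c=1$, and $\partial_1f_1,\dots,\partial_nf_1$ form a basis of
$\m/\m^2=\n/\n^2$.
\end{prop}

\begin{proof}
Suppose that $a\in R$ and $a^pR^c\subseteq\im J$. By
Proposition~\ref{prop:key} and \eqref{eq:matrix},
\[
 a^psR^c\subseteq\im J^{[p]}+\im(BJ)=\im J^{[p]}.
\]
So for each standard basis vector $e_i$ there is $v_i\in R^n$ with
$a^pse_i=J^{[p]}v_i$. Applying $\tau$ to each coordinate gives
$ae_i=J\tau(v_i)$. Thus $a$ kills $\Coker J$ whenever $a^p$ does.
As $\Coker J$ has finite length, it is killed by $\m$.

The entries of $J$ lie in $\m$, so $\im J=\m R^c$. The $n$ columns of $J$
therefore span $(\m/\m^2)^c$, a vector space of dimension $nc$. This
forces $c=1$, and the columns form a basis.
\end{proof}

\subsection{Passing to a quadric}

Call a quadratic form $q$ \emph{nondegenerate} if
$\partial_1q,\dots,\partial_nq$ form a basis of the linear forms, that is,
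if its polar bilinear form is nondegenerate. By
Proposition~\ref{prop:codim}, the quadratic part of $f_1$ is
nondegenerate, so the formal Morse lemma applies to $f_1$.

\begin{lem}\label{lem:morse}
If $q$ is a nondegenerate quadratic form and $f\in q+\n^3$, then some
$k$-automorphism of $S$ sends $f$ to $q$.
\end{lem}

\begin{proof}
Suppose that $f=q+h$ with $h\in\n^r$ and $r\geq3$. Write
$h=\sum_jv_j\partial_jq$ with $v_j\in\n^{r-1}$. Then
\[
 f(x-v)-q(x)=q(v)+h(x-v)-h(x)\in\n^{2r-2}\subseteq\n^{r+1}.
\]
Repeat this for $r=3,4,\dots$. The automorphism $x\mapsto x-v$ used at
stage $r$ is the identity modulo $\n^{r-1}$, so the composites converge
to the required automorphism.
\end{proof}

\subsection{The number of variables}

By Lemma~\ref{lem:morse}, we may take the presentation in
Notation~\ref{not:setup} to be $R=S/(q)$ with $q$ a nondegenerate
quadratic form. Let $B=(b)$, $\tau$ and $s$ now refer to this presentation.

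\begin{prop}\label{prop:four}
We have $n=4$.
\end{prop}

\begin{proof}
The derivations $\partial_j$ act on the graded ring
$A=S/(x_1^p,\dots,x_n^p)$. In this ring $q^p$ and the $(\partial_jq)^p$
vanish, so \eqref{eq:forms} becomes
\begin{equation}\label{eq:A}
 \partial_j(bq)=-q^{p-1}\partial_jq\qquad(1\leq j\leq n).
\end{equation}
We establish three properties of $w=bq^{p-1}\in A$.

First, $w\neq0$. By Proposition~\ref{prop:key}, $s$ is represented by an
element of the ideal $(b,x_1^p,\dots,x_n^p)$ of $S$. If $w=0$, this
representative satisfies $q^{p-1}s\in(x_1^p,\dots,x_n^p)$. Then
$\tau(s)\in\m$, contrary to $\tau(s)=1$.

Second, $w$ is homogeneous of degree $n(p-1)$. Multiplying \eqref{eq:A}
by $q^{p-1}$ and using $q^p=0$ gives $w\,\partial_jq=0$ for every $j$.
So $w$ is killed by all linear forms, and is a scalar multiple of
$(x_1\cdots x_n)^{p-1}$.

Third, $w$ is homogeneous of degree $4(p-1)$. The right side of
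\eqref{eq:A} is homogeneous of degree $2p-1$, so every homogeneous
component of $bq$ of degree other than $2p$ is killed by all the
$\partial_j$. Only constants in $A$ have this property, because all
exponents are less than $p$. Since $bq$ has no constant term, it is
homogeneous of degree $2p$. Hence $w=(bq)q^{p-2}$ has degree
$2p+2(p-2)=4(p-1)$.

It follows that $n(p-1)=4(p-1)$.
\end{proof}

\subsection{Proof of the theorem}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be $F$-liftable and not regular. By Proposition~\ref{prop:codim},
Lemma~\ref{lem:morse} and Proposition~\ref{prop:four}, it is defined by a
nondegenerate quadratic form $q$ in four variables, so $d=3$. As $k$ is
algebraically closed, $q$ has a nonzero isotropic vector and hence splits
off a hyperbolic plane. The orthogonal complement is a hyperbolic plane
for the same reason. Thus $q=xy-zt$ in suitable coordinates.

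For the converse, consider the endomorphism of $W_2(k)[[x_1,\dots,x_n]]$
that extends $\sigma$ and sends each $x_j$ to $x_j^p$. It is a Frobenius
lifting of $S$, which settles the regular case. In four variables it
sends $xy-zt$ to its multiple $(xy)^p-(zt)^p$, so it descends to
$W_2(k)[[x,y,z,t]]/(xy-zt)$. This ring is flat over $W_2(k)$ because
$xy-zt$ is a nonzerodivisor modulo $p$.
\end{proof}

\begin{rem}
The hypothesis $d\geq3$ enters only through the depth assumption in
Lemma~\ref{lem:cramer}, and it is needed. For $r\geq3$, the surface
$xy=z^r$ is $F$-liftable by the construction just given, although its
Jacobian ideal is not $\m$.
\end{rem}

\end{document}
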